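# When Is the Information Rate of a Gaussian Field Given by Its Spectrum?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sung, Poor and Yu proved that the normalized log-likelihood ratio of white noise against a stationary Gaussian field on $\mathbb Z^d$ converges almost surely to a spectral integral. They assumed that the spectrum is bounded below and that the covariances decay fast enough. We remove both assumptions, and we determine all stationary Gaussian null hypotheses for which the formula holds against every stationary Gaussian alternative. They are exactly the log-integrable spectra that obey a weighted form of the $2WT$ dimension bound. Among doubling spectra, they are exactly the Muckenhoupt $A_\infty$ weights. For any other null, some alternative has an arbitrarily small spectral integral and unbounded information per node. The formula fails even for two $C^\infty$ spectra with a single common zero. We also characterize the log-integrable alternatives for which the mean information rate is given by the formula against every null with a density.

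## I. Introduction

Sensors that sample a correlated field on a large lattice gather information at some rate per node. For detection, the relevant quantity is the Kullback–Leibler information (KLI) rate, which governs the decay of the miss probability. It is usually computed by treating distinct frequencies as independent and adding their contributions.

Sung, Poor and Yu [1, Theorem 2] justified this computation in every dimension for a white null hypothesis of variance $\sigma^2$. Let $L_n$ be the log-likelihood ratio on a cube of $N=n^d$ nodes. Let the alternative have covariances $\gamma_h$ and spectral density $f_1$ with respect to normalized Lebesgue measure $m$. They showed that, almost surely (a.s.) under the null,
$$\frac{L_n}{N}\to\frac12\int\Big(\log\frac{f_1}{\sigma^2}+\frac{\sigma^2}{f_1}-1\Big)dm, \tag{1}$$
provided that

- **A.1** $f_1$ is bounded below by a positive constant, and
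- **A.2** $\sum_h(1+|h|)|\gamma_h|<\infty$.

These assumptions exclude spectral zeros, spectral jumps, long memory and periodic components. Are they needed? Can the null be correlated too? Does the analogous formula hold for every pair of stationary Gaussian fields? We answer these three questions.

### A. Approach and Summary of Results

We study the eigenvalues of one covariance matrix relative to the other. Szegő's theorem accounts for the bulk of them, so the formula depends on whether a few very large eigenvalues contribute to the trace. We relate those eigenvalues to trigonometric polynomials whose energy is concentrated on small sets of frequencies. The results are as follows.

1. Formula (1) holds a.s. for every stationary Gaussian alternative, including those with a singular spectral part or an infinite rate (Corollary 1).
2. A null has this property if and only if its spectrum is log-integrable and obeys a dimension bound. This is the main result (Theorem 2).
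3. For a doubling null spectrum, the condition is equivalent to $A_\infty$ (Theorem 3).
4. The formula is false for general pairs, even smooth ones, and the KLI rate need not exist (Theorem 4).
5. There is a corresponding criterion for a fixed alternative. If the alternative is doubling, frequency binning decides the question for each individual pair (Theorem 5).

### B. Related Work

For time series, the formula for the mean of $L_n/N$ is classical [2], [3]. The version recorded in [4, Sec. II] concerns purely nondeterministic, possibly vector-valued, processes. With $f_0$ the null density, it requires either that $f_0/f_1$ be bounded, or that $f_0\in L^2$ and $f_1$ be bounded below. The same paper proves a binning identity for piecewise continuous spectra that are bounded below.

Stein's lemma for two time series with summable covariances and positive spectra is proved in [5]. Barron [6] gives a.s. convergence when the alternative is Markov of finite order. Trace limits for spectra with power-law singularities appear in [7]. Divergence rates can fail to exist for finite-alphabet processes [8]. To our knowledge, the earlier Gaussian results give only sufficient conditions, and Theorems 2–5 are new even for $d=1$.

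Several of our tools come from earlier work. The use of Toeplitz determinants in Gaussian testing goes back at least to [9], [10]. The bulk distribution of the relative eigenvalues is studied in [11], and Szegő's theorem for arbitrary measures is a special case of [12, Theorem A]. Our dimension bound is modelled on the work of Landau and Pollak [13]. Lemma 4 is a $d$-dimensional form of inequalities of Mastroianni and Totik [14]. The passage from geometric subsequences to a strong law follows Etemadi [15].

### C. Notation and Organization

We write $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, and $|\omega|$ is the sup-norm distance from $\omega$ to $0$. A *cube* is a set $I(x,r)=\{\omega:|\omega-x|<r\}$. The partition of $\mathbb T^d$ into $N=n^d$ half-open *bins* of side $2\pi/n$ is denoted by $\mathcal B_n$. We put $\mathcal D_n=\{0,\dots,n-1\}^d$, and $\mathcal T_n$ is the space of complex trigonometric polynomials with frequencies in $\mathcal D_n$. For a measure $\mu$, we write $\|p\|_\mu^2=\int|p|^2d\mu$. The positive constants $c,C$ do not depend on $n$ and may change between occurrences. The symbol $\asymp$ means comparability up to such constants.

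Section II sets up the model, and Section III states the results. Section IV applies them to sensor networks, and Section V concludes. The theorems are proved in Appendix I, using lemmas from Appendix II.

## II. Background and Signal Model

A *spectrum* is a finite, even, nonnegative Borel measure $\mu$ on $\mathbb T^d$. It defines a real zero-mean stationary Gaussian field with covariances $\int e^{ih\cdot\omega}d\mu$. The covariance matrix on $\mathcal D_n$ is denoted by $\Sigma_n(\mu)$. It is the matrix of the form $\|\cdot\|_\mu^2$ on $\mathcal T_n$, and we use the same notation for measures that are not even.

Let $f$ be the density of the absolutely continuous part of $\mu$ with respect to $m$. This is $(2\pi)^d$ times the density used in [1]. We call $\mu$ *log-integrable* if $\log f\in L^1(m)$.

**Theorem 1 (Szegő's theorem [12]).** For every spectrum,
$$N^{-1}\log\det\Sigma_n(\mu)\to\int\log f\,dm\in[-\infty,\infty).$$

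A short proof is recalled in Appendix I.

The null and alternative fields have spectra $\mu_0,\mu_1$, densities $f_0,f_1$ and laws $P_0,P_1$. Probabilities and expectations refer to $P_0$ unless stated otherwise. Let $\mathbf y$ be the observation on $\mathcal D_n$, and let $L_n=\log(dP_0/dP_1)(\mathbf y)$. In every case below, at least one of the two covariance matrices is nonsingular. If the other is singular, then $L_n=+\infty$ a.s. We write $P_M(n,\varepsilon)$ for the least miss probability of a test with false alarm probability at most $\varepsilon$.

With $g=f_0/f_1$, the spectral prediction for the rate is
$$\mathcal K=\int D\big(\mathcal N(0,f_0)\,\|\,\mathcal N(0,f_1)\big)\,dm=\frac12\int(g-1-\log g)\,dm\in[0,\infty]. \tag{2}$$
The integrand is zero where both densities vanish, and infinite where exactly one does.

**Definition 1 (Dimension bound).** A spectrum $\mu$ obeys the *dimension bound* if there is a constant $C_0\ge1$ such that, for every $n$, every Borel set $E\subset\mathbb T^d$ and every subspace $V\subset\mathcal T_n$,
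$$\int_{E^c}|p|^2d\mu\le C_0^{-1}\|p\|_\mu^2\ \text{ for all }p\in V\quad\Longrightarrow\quad\dim V\le C_0\,N\,m(E). \tag{3}$$

In words, $N$ samples provide at most a constant times $Nm(E)$ degrees of freedom whose energy lies essentially in the band $E$. If (3) holds for one constant, it holds for all larger ones.

**Definition 2 (Doubling and $A_\infty$).** A nonzero spectrum $\mu$ is *doubling* if $\mu(I(x,2r))\le C\mu(I(x,r))$ for all $x,r$. It belongs to $A_\infty$ if it is also absolutely continuous and there are $\alpha,\beta>0$ such that, for all cubes $I$ and Borel sets $E$,
$$m(E\cap I)\le\alpha\,m(I)\quad\Longrightarrow\quad\mu(I\setminus E)\ge\beta\,\mu(I). \tag{4}$$

The class $A_\infty$ is the union of the Muckenhoupt classes $A_p$ [16]. Hence some negative power of an $A_\infty$ density is integrable, and the spectrum is log-integrable. Doubling densities outside $A_\infty$ exist [17].

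## III. Asymptotic Information Rates: Necessary and Sufficient Conditions

### A. Arbitrary Alternatives in $d$ Dimensions

**Theorem 2 (Characterization of the null).** Let $d\ge1$, and let $\mu_0$ be any spectrum.

(a) Suppose that $\mu_0$ is log-integrable and obeys the dimension bound. Then, for every spectrum $\mu_1$ and every $\varepsilon\in(0,1)$,
$$\frac{L_n}N\to\mathcal K\ \text{ a.s.},\qquad\frac{\mathbb EL_n}N\to\mathcal K,\qquad-\frac{\log P_M(n,\varepsilon)}N\to\mathcal K. \tag{5}$$

(b) Suppose that either condition fails. Then, for every $\delta>0$, there are a spectrum $\mu_1$ with $\mathcal K\le\delta$ and a subsequence along which all three sequences in (5) tend to $+\infty$, the first in probability.

*Proof:* See Appendix I.

Thus, if any one of the three limits holds for all alternatives, so do the other two.

The proof rests on the following reduction. Suppose that one spectrum is log-integrable and that $\mathcal K<\infty$. Since $x-1-\log x\ge c(x+|\log x|)-C$, both $g$ and $\log g$ are integrable, so both spectra are log-integrable. Put
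$$Q_n=\mathbf y^T\Sigma_n(\mu_1)^{-1}\mathbf y=\sum_{i=1}^N\lambda_iZ_i^2,\qquad\tau_n=\mathbb EQ_n=\sum_{i=1}^N\lambda_i.$$
Here the $\lambda_i$ are the eigenvalues of $\Sigma_n(\mu_1)^{-1}\Sigma_n(\mu_0)$, and for each $n$ the $Z_i$ are independent standard normal variables. We have
$$2L_n=\log\frac{\det\Sigma_n(\mu_1)}{\det\Sigma_n(\mu_0)}+Q_n-\mathbf y^T\Sigma_n(\mu_0)^{-1}\mathbf y. \tag{6}$$
The last quadratic form is $\chi^2_N$. Theorem 1 and the exponential tail bound for $\chi_N^2$ therefore give
$$\frac{L_n}N=\mathcal K+\frac12\Big(\frac{Q_n}N-\int g\,dm\Big)+o(1)\qquad\text{a.s. and in }L^1. \tag{7}$$
It remains to control the large $\lambda_i$, which is the role of (3).

**Corollary 1 (White null).** If $\mu_0=\sigma^2m$, then (5) holds for every spectrum $\mu_1$. In particular, (1) requires neither A.1 nor A.2. The rate is finite if and only if $1/f_1\in L^1(m)$.

*Proof:* We check (3) for $m$ with $C_0=2$. An orthonormal basis $(p_l)$ of $V$ satisfies $\sum_l|p_l|^2\le N$ pointwise. Hence $\frac12\dim V\le\int_E\sum_l|p_l|^2dm\le Nm(E)$. The last assertion follows from (2). ∎

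### B. Doubling Null Spectra

**Theorem 3 (The $A_\infty$ criterion).** A doubling spectrum obeys the dimension bound if and only if it belongs to $A_\infty$. Consequently, a doubling null satisfies (5) for every alternative if and only if it belongs to $A_\infty$.

*Proof:* See Appendix I.

For example, (5) holds for every alternative when $\mu_0=f_0\,dm$ with $f_0\asymp|\omega|^a$ and $a>-d$. This covers the whole stationary range of power-law long memory, as well as power-law zeros of any order.

**Remark 1.** Without doubling, $A_\infty$ is not necessary. For $d=1$, the density $f(\omega)=\exp(-2\,\mathrm{Re}\,(1-e^{i\omega})^{-1/2})$ is log-integrable. It vanishes to infinite order at $0$, so it is not doubling. Appendix I shows that it nevertheless obeys the dimension bound.

### C. Failure for Smooth Spectra

One might expect the formula to hold at least when both spectra are smooth and log-integrable. It does not.

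**Theorem 4 (Smooth counterexamples).** Let $d\ge1$ and $\delta>0$. Each of the following occurs for some pair of log-integrable $C^\infty$ spectral densities that are positive away from the origin and have $\mathcal K\le\delta$:

(a) almost surely, $L_n\ge\exp(n^{1/21})$ for all large $n$;

(b) $\liminf\mathbb EL_n/N=\mathcal K$ and $\limsup\mathbb EL_n/N=\infty$.

*Proof:* See Appendix I.

Both fields in these examples satisfy A.2. In case (a), the miss probability decays doubly exponentially in a power of $n$, although (2) predicts an error exponent of at most $\delta$.

### D. Fixed Alternatives and Frequency Binning

For a log-integrable alternative, define
$$\kappa_n(\omega)=\sup_{0\ne p\in\mathcal T_n}\frac{|p(\omega)|^2}{\|p\|_{\mu_1}^2}.$$

**Theorem 5 (Characterization of the alternative).** Let $\mu_1$ be log-integrable.

(a) We have $\mathbb EL_n/N\to\mathcal K$ for every absolutely continuous $\mu_0$ if and only if, for some $C$ and all $n$,
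$$\min(1,f_1)\,\kappa_n\le CN\quad m\text{-a.e.} \tag{8}$$

(b) Suppose that $\mu_1$ satisfies A.1, or that it is doubling and satisfies (8). Then all of (5) holds for every absolutely continuous $\mu_0$.

(c) Suppose that $\mu_1$ is doubling, and let $\mu_0$ be any spectrum with $\mathcal K<\infty$. Then $L_n/N\to\mathcal K$ in probability if and only if
$$\frac1N\sum_{J\in\mathcal B_n}\frac{\mu_0(J)}{\mu_1(J)}\to\int\frac{f_0}{f_1}\,dm. \tag{9}$$

*Proof:* See Appendix I.

For scalar processes, part (b) removes the classical hypothesis $f_0\in L^2$. Part (c) shows that the obstruction can be read from the powers of the two fields in bins of side $2\pi/n$.

## IV. Ad Hoc Sensor Networks with Correlated Measurement Noise

Suppose that the sensors observe noise alone under the null, and an independent signal plus the same noise under the alternative. Then $\mu_1=\mu_0+\mu_s$, where the signal spectrum $\mu_s$ has absolutely continuous density $f_s$.

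**Corollary 2.** The limits (5) hold for every signal spectrum if and only if the noise spectrum is log-integrable. In that case, the per-node mutual information $\mathcal I$ and the per-node KLI are
$$\mathcal I=\frac12\int\log\Big(1+\frac{f_s}{f_0}\Big)dm,\qquad\mathcal K=\mathcal I-\frac12\int\frac{f_s}{f_0+f_s}\,dm.$$

*Proof:* For log-integrable noise, $\mathcal K<\infty$ and all $\lambda_i\le1$. Lemma 2, (7) and (10) below give (5). The mutual information on $\mathcal D_n$ is half the determinant term in (6), so Theorem 1 gives $\mathcal I$. For other noise spectra, the alternative constructed in the proof of Theorem 2(b) has the form $\mu_0+\mu_s$. ∎

In the planar network of [1], with fixed spacing, fixed sensing energy and no in-network fusion, the total energy is $E_t=\Theta(n^3)$. The law $\Theta(E_t^{2/3})$ for the total information was derived there for a first-order autoregressive signal in white noise. By Corollary 2, it holds in any log-integrable noise exactly when $f_s$ is not almost everywhere zero. Otherwise the total information is $o(E_t^{2/3})$.

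## V. Conclusion and Discussion

Against white noise, the spectral formula for the KLI rate needs no regularity at all. Against a correlated null, it holds for all alternatives precisely under log-integrability and the dimension bound, and smoothness cannot replace these conditions.

We have treated scalar fields observed on cubes. For a fixed alternative, (8) is an exact criterion for convergence of the mean, but we have proved a.s. convergence only in the cases of Theorem 5(b). We do not know whether (8) alone implies it.

## Appendix I

We first record how $L_n$ determines the miss probability. For every real $x$ and every event $A$ depending on $\mathbf y$,
$$P_1(L_n>x)\le e^{-x},\qquad P_1(A)\ge e^{-x}\big(P_0(A)-P_0(L_n>x)\big). \tag{10}$$
Hence, if $L_n/N$ tends in probability to a constant in $[0,\infty]$ along a subsequence, then $-N^{-1}\log P_M(n,\varepsilon)$ has the same limit along it. Also $\mathbb EL_n^-\le\mathbb Ee^{-L_n}\le1$, so $L_n/N\to\infty$ in probability implies $\mathbb EL_n/N\to\infty$.

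*Proof of Theorem 1*

Take an eigenbasis $(p_i)$ of $\Sigma_n(\mu)$, orthonormal in $L^2(m)$. Jensen's inequality gives $\log\|p_i\|_\mu^2\ge\int|p_i|^2\log f\,dm$. Since $\sum_i|p_i|^2=N$, summation gives the lower bound.

For continuous $h>0$, Fejér's theorem gives $N^{-1}\mathrm{tr}[\Sigma_n(\mu)\Sigma_n(h\,dm)]\to\int h\,d\mu$. The arithmetic–geometric mean inequality and the lower bound for $h\,dm$ then yield
$$\limsup N^{-1}\log\det\Sigma_n(\mu)\le\log\int h\,d\mu-\int\log h\,dm.$$
By bounded approximation, this extends to Borel $h$ with values in $[\epsilon,1/\epsilon]$. Take $h=\epsilon$ on an $m$-null set carrying the singular part, and elsewhere take $1/f$ clipped to $[\epsilon,1/\epsilon]$. Then $\int h\,d\mu\le1+\epsilon\mu(\mathbb T^d)$. Letting $\epsilon\downarrow0$ gives the upper bound. ∎

*Proof of Theorem 2*

(a) If $\mathcal K=\infty$, apply Lemma 1(a) and (10). Assume that $\mathcal K<\infty$, and fix $x>0$. Let $V\subset\mathcal T_n$ be spanned by the eigenvectors with $\lambda_i>x$, so that $\|p\|_{\mu_0}^2\ge x\|p\|^2_{\mu_1}$ on $V$. Let $E$ be the union of $\{C_0g>x\}$ and an $m$-null set carrying the singular part of $\mu_0$. For $p\in V$,
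$$\int_{E^c}|p|^2d\mu_0\le\frac x{C_0}\|p\|_{\mu_1}^2\le\frac1{C_0}\|p\|_{\mu_0}^2.$$
By (3), $\#\{i:\lambda_i>x\}\le C_0N\,m(C_0g>x)$. Lemma 2 therefore applies with $G=C_0g$. Together with (7) and (10), it gives (5).

(b) First suppose that $\mu_0$ is not log-integrable. By Theorem 1, there are $n_k\uparrow\infty$ with $(\det\Sigma_{n_k}(\mu_0))^{1/N_k}\le4^{-k}$, where $N_k=n_k^d$. Let $\nu_k$ be the uniform probability measure on the grid $(2\pi/n_k)\mathcal D_{n_k}$. Then $\Sigma_n(\nu_k)$ is the identity for $n\le n_k$. Put
$$\mu_1=\mu_0+\sum_{k\ge1}2^{-k}\nu_k.$$
Since $f_1=f_0$, we have $\mathcal K=0$. On the other hand, $\det\Sigma_{n_k}(\mu_1)\ge2^{-kN_k}$. So either $L_{n_k}=\infty$, or (6) gives $2L_{n_k}\ge kN_k\log2-\chi^2_{N_k}$. Thus $L_{n_k}/N_k\to\infty$ in probability.

Now suppose that $\mu_0$ is log-integrable but violates the dimension bound. The trace $\tau_n[h]$ of Lemma 3 is increasing and homogeneous of degree one in $h$. That lemma therefore provides $n_k$ and $h_k>0$ with
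$$\int h_k\,dm=\delta2^{-k},\qquad\tau_{n_k}[h_k]\ge2^kN_k.$$
Define
$$G(\omega)=1+\sum_{k\ge1}\big(h_k(\omega)+h_k(-\omega)\big),\qquad d\mu_1=G^{-1}d\mu_0,$$
with $1/\infty=0$. Then $\mu_1$ is a spectrum, $g=G\ge1$ almost everywhere, and $\mathcal K\le\frac12\int(G-1)\,dm=\delta$. Since $G\ge h_k$, we have $\tau_{n_k}/N_k\ge2^k$. Each $\tau_n$ is finite, so $n_k\to\infty$. Lemma 1(c) and the observations following (10) finish the proof. ∎

*Proof of Theorem 3*

Let $\mu\in A_\infty$, and take $\ell$ from Lemma 4. Given $E$, call a bin $I\in\mathcal B_{\ell n}$ *bad* if $m(E\cap I)>\alpha m(I)$. There are at most $\alpha^{-1}\ell^dNm(E)$ bad bins. If $\dim V$ exceeds this number, some nonzero $p\in V$ vanishes at the centre of every bad bin. Lemma 4(b) and (4) give
$$0<\|p\|_\mu^2\le C\sum_{I\text{ not bad}}\mu(I)\inf_I|p|^2\le\frac C\beta\int_{E^c}|p|^2d\mu.$$
So (3) holds for any $C_0>\max(1,C/\beta,\ell^d/\alpha)$.

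Conversely, let $\mu$ be doubling and obey (3). Suppose that $m(E)=0<\mu(E)$. Approximate $1_E$ in $L^2(\mu)$ by a trigonometric polynomial, and multiply by a character to place it in some $\mathcal T_n$. Its span contradicts (3). Hence $\mu$ is absolutely continuous.

Let $I=I(x,r)$ with $r\le\pi$. Take $n=\lceil R/r\rceil$ with $R\ge\pi$, and let $p$ be the polynomial of Lemma 4(c). We can fix $R$, independently of $I$, so that
$$\int_{I^c}|p|^2d\mu\le(2C_0)^{-1}\|p\|_\mu^2.$$
Since $Nm(I)\le(2R/\pi)^d$, there is $\alpha>0$, independent of $I$, with $C_0N\alpha m(I)<1$. If $E\subset I$ and $m(E)\le\alpha m(I)$, then (3), applied to the span of $p$, forces $\int_{E^c}|p|^2d\mu>C_0^{-1}\|p\|_\mu^2$. Using $|p|\le1$ and doubling, we get
$$\mu(I\setminus E)\ge(2C_0)^{-1}\|p\|_\mu^2\ge c\,\mu(I(x,1/n))\ge\beta\mu(I).$$
This is (4). The last assertion of the theorem follows from Theorem 2. ∎

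*Proof of Remark 1*

Put $U(\zeta)=2\,\mathrm{Re}\,(1-e^{i\zeta})^{-1/2}$ for $\mathrm{Im}\,\zeta\ge0$, and set $U(\bar\zeta)=U(\zeta)$. On the rectangle $|\mathrm{Re}\,\zeta|\le\pi+1$, $|\mathrm{Im}\,\zeta|\le1$, we have $U\asymp|\zeta|^{-1/2}$ and $|\nabla U|\le C|\zeta|^{-3/2}$.

Let $p(\omega)=P(e^{i\omega})\in\mathcal T_n$ satisfy $\int|p|^2f\,dm=1$. Then $P(z)\exp(-(1-z)^{-1/2})$ has norm one in the Hardy space $H^2$, so its squared modulus is at most $(1-|z|^2)^{-1}$. The same holds for the reversed polynomial. Hence, on the rectangle,
$$|p(\zeta)|^2\le C|\mathrm{Im}\,\zeta|^{-1}\exp\big(2n|\mathrm{Im}\,\zeta|+U(\zeta)\big).$$
Subharmonicity of $\log|p|$ gives, for $0<\rho\le1$,
$$\log\big(|p(\omega)|^2f(\omega)\big)\le\log(C/\rho)+2n\rho+\max_{|\zeta-\omega|=\rho}U(\zeta)-U(\omega).$$
If $|\omega|<\eta n^{-2/3}$, take $\rho=n^{-2/3}$. For a small fixed $\eta$, the term $U(\omega)\ge c\eta^{-1/2}n^{1/3}$ dominates the two middle terms. If $|\omega|\ge\eta n^{-2/3}$, take $\rho=\eta/(2n)$ and use the gradient bound. In both cases $|p|^2f\le Cn$.

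It follows that $f\sum_l|p_l|^2\le Cn$ for every orthonormal family in $\mathcal T_n\subset L^2(f\,dm)$. The argument of Corollary 1 now gives (3). ∎

*Proof of Theorem 4*

Let
$$v(\omega)=\exp\Big(-\Big(\sum_i\sin^2(\omega_i/2)\Big)^{-1/4}\Big),\qquad v(0)=0.$$
This function is smooth and log-integrable, and $v\le\exp(-c|\omega|^{-1/2})$. Put
$$x_k=(1/k,0,\dots,0),\qquad\epsilon_k=e^{-k^{1/4}},\qquad a_k=e^{-k^{1/3}},\qquad b_k=k^2\epsilon_k^da_k.$$
Fix a nonzero even smooth function $0\le\phi\le1$ supported in $[-1,1]^d$, and let
$$\phi_k(\omega)=\phi\big((\omega-x_k)/\epsilon_k\big)+\phi\big((\omega+x_k)/\epsilon_k\big).$$
Choose $k_0$ so large that $\epsilon_k<1/(10k^2)$ for $k\ge k_0$. These bumps then have disjoint supports, and $I_k=I(x_k,1/(4k^2))$ meets only the bump centred at $x_k$. For a set $\mathcal S$ of integers $k\ge k_0$, define
$$f_1=v+\sum_{k\ge k_0}b_k\phi_k,\qquad f_0=f_1+\sum_{k\in\mathcal S}a_k\phi_k.$$
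Both functions are smooth, since $\sum_k(a_k+b_k)\epsilon_k^{-j}<\infty$ for every $j$. We have $0\le g-1\le a_k/b_k$ on the support of $\phi_k$, and $g=1$ off the bumps. Therefore $\mathcal K\le C\sum_{k\ge k_0}k^{-2}\le\delta$ for large $k_0$.

Let $k\in\mathcal S$ be large and $k^5\le n<(k+1)^5$. Consider
$$p(\omega)=\prod_{j=1}^d\Big(\frac{1+e^{i(\omega_j-x_{k,j})}}2\Big)^{n-1}\in\mathcal T_n.$$
We have $|p|^2\le e^{-cn|\omega-x_k|^2}$, which is at most $e^{-ck}$ outside $I_k$. Since $\log(1/(b_k\epsilon_k^d))=O(k^{1/3})$,
$$\|p\|^2_{\mu_1}\le Ce^{-ck}+e^{-c\sqrt k}+Cb_k\epsilon_k^d\le Cb_k\epsilon_k^d.$$
Since $n\epsilon_k^2\to0$, we have $|p|\ge1/2$ on the bump at $x_k$, so $\|p\|_{\mu_0}^2\ge ca_k\epsilon_k^d$. Hence
$$\max_i\lambda_i\ge c\,a_k/b_k\ge\exp(cn^{1/20}). \tag{11}$$

For (a), let $\mathcal S$ contain every $k\ge k_0$. Then $Q_n\ge\exp(cn^{1/20})\xi_n^2$ for all large $n$, with $\xi_n$ standard normal. By the Borel–Cantelli lemma, a.s. $|\xi_n|\ge n^{-2}$ for all large $n$. Now use (7).

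For (b), choose $\mathcal S=\{k_1<k_2<\cdots\}$ inductively. With only $k_1,\dots,k_j$ present, the density ratio $g_j$ is bounded. By Lemma 2, there is $n_j>n_{j-1}$ at which the corresponding value of $\tau_n/N$ is at most $\int g_j\,dm+1/j$. For fixed $n$, the trace $\tau_n$ is linear and continuous in $f_0\in L^1$. So we can take $k_{j+1}$ so large that all later bumps together add at most $1/j$ to that value.

Since $g_j\le g$, the final pair satisfies $\liminf\tau_n/N\le\int g\,dm$. By (7) and Lemma 1(a), $\liminf\mathbb EL_n/N=\mathcal K$. By (11), the upper limit is infinite. ∎

*Proof of Theorem 5*

If $(p_i)$ is an orthonormal basis of $\mathcal T_n$ in $L^2(\mu_1)$, then $\kappa_n=\sum_i|p_i|^2$. Hence $\tau_n=\int\kappa_n\,d\mu_0$. Lemma 1(a) covers $\mathcal K=\infty$, so assume that $\mathcal K<\infty$. Put $w=\min(1,f_1)$, and note that $f_0/w\le f_0+g\in L^1$.

Split $\mu_0=\mu^M+\rho^M$, where $d\mu^M=f_01_{\{g\le M\}}dm$. Since $\mu^M\le M\mu_1$, Lemma 2 gives $N^{-1}\int\kappa_n\,d\mu^M\to\int_{\{g\le M\}}g\,dm$. Thus $\tau_n/N\to\int g\,dm$ if and only if
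$$\lim_{M\to\infty}\limsup_{n\to\infty}\frac1N\int\kappa_n\,d\rho^M=0. \tag{12}$$

(a) Suppose that (8) holds and $\mu_0$ is absolutely continuous. The normalized integral in (12) is at most $C\int_{\{g>M\}}f_0/w\,dm$, so (12) holds and Lemma 1(b) applies.

If (8) fails, the uniform boundedness principle gives $u\in L^1(m)$ for which $N^{-1}\int uw\kappa_n\,dm$ is unbounded. We may take $u$ nonnegative and even. For $f_0=f_1+uw$ we have $1\le g\le1+u$. So $\mathcal K<\infty$, while $\tau_n/N$ is unbounded.

(b) There is a doubling measure $\nu\le\mu_1$ such that $w\le CN\nu(J)$ a.e. on every $J\in\mathcal B_n$. Under A.1, take $\nu=cm$. In the other case, take $\nu=\mu_1$ and use (8) with Lemma 4(d).

Realize the null field as $Y'+Y''$, with independent summands of spectra $\mu^M$ and $\rho^M$. By Lemma 2, $Q_n(Y')/N\to\int_{\{g\le M\}}g\,dm$ a.s. Since $Q_n^{1/2}$ is a norm of the observation, it suffices to show that
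$$\sup_nQ_n(Y'')/N\to0\quad\text{in probability as }M\to\infty. \tag{13}$$
Indeed, (13) gives $\limsup Q_n/N\le\int g\,dm$ a.s., and then (5) follows from Lemma 1, (7) and (10).

Let $E_j=\{2^{-j-1}<w\le2^{-j}\}$ for $j\ge0$. Write $Y''=\sum_jY^j$, with independent summands whose spectra are the restrictions of $\rho^M$ to the $E_j$. The stationary field $U_k=\sum_j2^j(Y^j_k)^2$ has mean at most $\int_{\{g>M\}}f_0/w\,dm$.

Given $n$, choose a smooth function $\chi_j$ equal to one on the bins that meet $E_j$ in positive measure. We take it supported on those bins and their neighbours, with derivatives of order $r$ bounded by $C_rn^r$. For $p\in\mathcal T_n$, we have $p\chi_j=p$ a.e. on $E_j$. The spectral representation therefore gives
$$\sum_k\hat p(k)Y''_k=\sum_j\sum_{k\in\mathbb Z^d}\widehat{p\chi_j}(k)\,Y_k^j.$$
By linearity, this holds a.s. for all $p\in\mathcal T_n$ simultaneously. By Cauchy–Schwarz, its squared modulus is at most
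$$\Big[\sum_k(1+|k|/n)^{-2d}U_k\Big]\Big[\sum_j2^{-j}\sum_k(1+|k|/n)^{2d}|\widehat{p\chi_j}(k)|^2\Big].$$

The first bracket is at most $CNU^*$, where $U^*$ is the supremum of the averages of $U$ over centred lattice cubes. For the second, note that the sum of $2^{-j}$ over those $j$ with $\chi_j\not\equiv0$ on a bin $J$ is at most $CN\nu(J)$, by the choice of $\nu$ and doubling. Parseval's identity, the product rule and Lemma 4(a),(b) then bound the second bracket by
$$C\sum_{J\in\mathcal B_n}\nu(J)\sum_{r=0}^dn^{-2r}\sup_J|\nabla^rp|^2\le C\|p\|_\nu^2\le C\|p\|_{\mu_1}^2.$$
Taking the supremum over $p$ gives $Q_n(Y'')\le CNU^*$. The maximal ergodic inequality $P(U^*>t)\le C\,\mathbb EU_0/t$ now proves (13).

(c) Lebesgue differentiation and bounded convergence give
$$\frac1N\sum_{J\in\mathcal B_n}\frac{\mu^M(J)}{\mu_1(J)}\to\int_{\{g\le M\}}g\,dm.$$
So (9) is equivalent to $\lim_M\limsup_nN^{-1}\sum_J\rho^M(J)/\mu_1(J)=0$. By Lemma 4(d), this is equivalent to (12). Apply Lemma 1(b). ∎

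## Appendix II

**Lemma 1.** Suppose that at least one of $\mu_0,\mu_1$ is log-integrable.

(a) We have $\liminf L_n/N\ge\mathcal K$ a.s., and $\liminf\mathbb EL_n/N\ge\mathcal K$.

(b) If $\mathcal K<\infty$, the following are equivalent: $L_n/N\to\mathcal K$ in probability; $\mathbb EL_n/N\to\mathcal K$; $\tau_n/N\to\int g\,dm$.

(c) If $\mathcal K<\infty$ and $\tau_n/N\to\infty$ along a subsequence, then $L_n/N\to\infty$ in probability along it.

*Proof:* (a) We may assume that all covariance matrices are nonsingular, since otherwise $L_n=\infty$ for all large $n$. For $0<s<1$, Gaussian integration gives
$$\mathbb Ee^{-sL_n}=\frac{(\det\Sigma_n(\mu_0))^{s/2}(\det\Sigma_n(\mu_1))^{(1-s)/2}}{(\det\Sigma_n(s\mu_0+(1-s)\mu_1))^{1/2}}.$$
By Theorem 1, $-(sN)^{-1}\log\mathbb Ee^{-sL_n}$ has a limit $\mathcal K_s$. This limit is infinite if one spectrum is not log-integrable. Otherwise
$$\mathcal K_s=\frac1{2s}\int\big[\log(1-s+sg)-s\log g\big]dm.$$
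The integrand is nonnegative, so Fatou's lemma gives $\liminf_{s\downarrow0}\mathcal K_s\ge\mathcal K$. For $x<\mathcal K_s$, Markov's inequality shows that $P_0(L_n\le xN)$ is exponentially small in $N$. The Borel–Cantelli lemma gives the first claim. Jensen's inequality $\mathbb EL_n\ge-s^{-1}\log\mathbb Ee^{-sL_n}$ gives the second.

(c) For $x>0$,
$$P_0(Q_n\le x)\le e\,\mathbb Ee^{-Q_n/x}=e\prod_i(1+2\lambda_i/x)^{-1/2}\le e\,(1+2\tau_n/x)^{-1/2}. \tag{14}$$
Combine this with (7).

(b) The last two statements are equivalent by (7). Suppose that they hold. By (a), (7) and bounded convergence, $\mathbb E(\int g\,dm-Q_n/N)^+\to0$. Since the means converge, $Q_n/N\to\int g\,dm$ in $L^1$, and the first statement follows.

Conversely, suppose that $Q_n/N\to\int g\,dm$ in probability. Then (14) forces $\tau_n=O(N)$. Since $\mathbb EQ_n^2\le3\tau_n^2$, the variables $Q_n/N$ are uniformly integrable, so their means converge. ∎

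**Lemma 2.** Let $\mu_1$ be log-integrable. Suppose that there are a constant $C$ and a nonnegative $G\in L^1(m)$ such that
$$\#\{i:\lambda_i>x\}\le CN\,m(G>x)\qquad\text{for all }n\text{ and }x>0. \tag{15}$$
Then $\tau_n/N\to\int g\,dm<\infty$, and $Q_n/N\to\int g\,dm$ a.s. In particular, this applies with constant $G$ whenever $\mu_0\le M\mu_1$.

*Proof:* For $t>0$, Theorem 1 applied to $\mu_1+t\mu_0$ and to $\mu_1$ gives
$$\frac1N\sum_i\log(1+t\lambda_i)\to\int\log(1+tg)\,dm.$$
The function $r_t(x)=x-t^{-1}\log(1+tx)$ is increasing, lies between $0$ and $x$, and tends to zero as $t\downarrow0$. Integrating (15) against $r_t'(x)\,dx$ gives
$$0\le\frac{\tau_n}N-\frac1{tN}\sum_i\log(1+t\lambda_i)\le C\int r_t(G)\,dm.$$
Let $n\to\infty$ and then $t\downarrow0$. Dominated and monotone convergence give $\tau_n/N\to\int g\,dm$. This limit is finite, because (15) implies $\tau_n\le CN\int G\,dm$.

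Fix $\rho>1$. Put $n_k=\lceil\rho^k\rceil$ and $N_k=n_k^d$, and let $\Lambda_k$ be the largest eigenvalue at size $n_k$. If $\Lambda_k>x$, then (15) gives $N_k^{-1}\le Cm(G>x)$. Since $N_k\asymp\rho^{kd}$,
$$\sum_k\frac{\Lambda_k}{N_k}=\int_0^\infty\sum_{k:\Lambda_k>x}\frac1{N_k}\,dx\le C_\rho\int_0^\infty m(G>x)\,dx<\infty.$$
Moreover,
$$\mathrm{Var}(Q_{n_k}/N_k)=2N_k^{-2}\sum_i\lambda_i^2\le C\Lambda_k/N_k.$$
Chebyshev's inequality and the Borel–Cantelli lemma give a.s. convergence along $(n_k)$.

Finally, $Q_n=\sup_{\mathbf a\neq0}(\mathbf a^T\mathbf y)^2/\mathbf a^T\Sigma_n(\mu_1)\mathbf a$ is nondecreasing in $n$. So a.s. all limit points of $Q_n/N$ lie between $\rho^{-d}\int g\,dm$ and $\rho^d\int g\,dm$. Let $\rho\downarrow1$ along a sequence. ∎

The next lemma turns a failure of the dimension bound into an alternative with a large trace.

**Lemma 3.** Let $\mu_0$ be log-integrable and violate the dimension bound. For a Borel function $h$ bounded above and below by positive constants, put
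$$\tau_n[h]=\mathrm{tr}\big[\Sigma_n(h^{-1}\mu_0)^{-1}\Sigma_n(\mu_0)\big].$$
Then $\sup_{n,h}\tau_n[h]\big/\big(N\int h\,dm\big)=\infty$.

*Proof:* In this proof, the constants depend only on $d$. Fix $M\ge1$. Since (3) fails with $C_0=M$, there are $n$, $E$ and polynomials $p_1,\dots,p_r\in\mathcal T_n$, orthonormal in $L^2(\mu_0)$, such that $\nu=\sum_l|p_l|^2\mu_0$ satisfies
$$\nu(\mathbb T^d)=r,\qquad\nu(E^c)\le r/M,\qquad m(E)<r/(MN).$$

We first localize this failure near one frequency. Put
$$\psi(\omega)=\prod_{j=1}^d\Big(\frac1n\sum_{k=0}^{n-1}e^{ik\omega_j}\Big)^2,\qquad u(\omega)=\prod_{j=1}^d(1+n|\omega_j|)^{-2}.$$
Then $|\psi|\le\min(1,Cu)$, $\int u\,dm\le C/N$ and $\int|\psi|^2dm\ge c/N$. Let $\psi_x,u_x$ be the translates by $x\in\mathbb T^d$, and let $h_x=u_x(1_{E^c}+M1_E)$. Define
$$a(x)=\int|\psi_x|^2d\nu,\qquad b(x)=\int\frac{|\psi_x|^2}{h_x}\,d\nu,\qquad e(x)=\int_Eu_x\,dm.$$
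Since $f_0>0$ a.e., we have $a(x)>0$ for every $x$. Fubini's theorem gives
$$\int a\,dm\ge\frac{cr}N,\qquad\int b\,dm\le\frac CN\Big(\nu(E^c)+\frac{\nu(E)}M\Big)\le\frac{Cr}{MN},\qquad\int e\,dm\le\frac{Cr}{MN^2}.$$
Hence there is a point $x$ at which $Mb+MNe\le Ca$. At that point,
$$b\le Ca/M,\qquad N\int h_x\,dm\le C+MNe\le C\max(1,a). \tag{16}$$

We now bound the trace from below. Give $\mathcal T_{3n}$ the inner product of $L^2(\mu_0)$. Define a positive definite operator $T$ by $\langle Tq,q\rangle=\int|q|^2h_x^{-1}d\mu_0$, so that $\tau_{3n}[h_x]=\mathrm{tr}\,T^{-1}$. The polynomials $q_l=\psi_xp_l$ belong to $\mathcal T_{3n}$. Let $X=\sum_l\langle\cdot,q_l\rangle q_l$. Then $\mathrm{tr}\,X=a$ and $\mathrm{tr}(TX)=b$. Bessel's inequality gives
$$\langle Xq,q\rangle=\sum_l|\langle\overline{\psi_x}\,q,p_l\rangle|^2\le\|q\|_{\mu_0}^2,$$
so $\|X\|\le\min(1,a)$. By the Cauchy–Schwarz inequality for traces,
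$$a^2=\big(\mathrm{tr}[T^{-1/2}\,T^{1/2}X]\big)^2\le\mathrm{tr}(T^{-1})\,\mathrm{tr}(TX^2)\le\tau_{3n}[h_x]\,\min(1,a)\,b.$$
Together with (16), this yields
$$\tau_{3n}[h_x]\ge cM\max(1,a)\ge cM(3n)^d\int h_x\,dm.$$
Since $M$ is arbitrary, the lemma follows. ∎

**Lemma 4.** Let $\mu$ be doubling, and put $S(p)=\sum_{J\in\mathcal B_n}\mu(J)\sup_J|p|^2$. There is an integer $\ell$ such that the following hold for all $n$, with constants depending only on $\mu$.

(a) For $p\in\mathcal T_n$ and each coordinate $j$, $S(\partial_jp)\le Cn^2S(p)$.

(b) For $p\in\mathcal T_n$,
$$\|p\|_\mu^2\le S(p)\le C\sum_{I\in\mathcal B_{\ell n}}\mu(I)\inf_I|p|^2\le C\|p\|_\mu^2.$$

(c) For each $x$ there is $p\in\mathcal T_n$ with $|p|\le p(x)=1$, $\|p\|_\mu^2\asymp\mu(I(x,1/n))$, and
$$\int_{|\omega-x|\ge R/n}|p|^2d\mu\le CR^{-1}\|p\|_\mu^2\qquad(R\ge1).$$

(d) For $x\in J\in\mathcal B_n$, $\sup_{0\ne p\in\mathcal T_n}|p(x)|^2/\|p\|_\mu^2\asymp1/\mu(J)$.

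*Proof:* Doubling gives an exponent $\gamma$ with $\mu(I(x,Rr))\le CR^\gamma\mu(I(x,r))$ for $R\ge1$. In particular, $\mu(J)\le C(1+n\,\mathrm{dist}(J,J'))^\gamma\mu(J')$ for $J,J'\in\mathcal B_n$.

(a) Take $\eta\in C_c^\infty(\mathbb R^d)$ equal to one on $[0,1]^d$, and put $W_n(\omega)=\sum_k\eta(k/n)e^{ik\cdot\omega}$. Then $p=W_n*p$. Fix $A>\gamma+d$. Poisson summation gives $|\nabla W_n|\le CnN(1+n|\omega|)^{-A}$. By Cauchy–Schwarz,
$$\sup_J|\nabla p|^2\le Cn^2\sum_{J'}(1+n\,\mathrm{dist}(J,J'))^{-A}\sup_{J'}|p|^2.$$
Multiply by $\mu(J)$ and sum over $J$.

(b) In each $J$, choose a sub-bin $I_J\in\mathcal B_{\ell n}$ with $\sup_{I_J}|p|=\sup_J|p|$. The mean value theorem and (a) give
$$S(p)\le2\sum_J\mu(J)\inf_{I_J}|p|^2+C\ell^{-2}S(p),$$
with $C$ independent of $\ell$. Fix $\ell$ with $C\ell^{-2}\le1/2$, and use $\mu(J)\le C\ell^\gamma\mu(I_J)$. This proves the middle inequality. The other two are immediate.

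(c) Take an integer $q$ with $2q\ge\gamma+1$. Put $k=\lceil n/q\rceil$ and
$$p(\omega)=\prod_{j=1}^d\Big(\frac1k\sum_{t=0}^{k-1}e^{it(\omega_j-x_j)}\Big)^q\in\mathcal T_n.$$
Then $|p|\ge1/2$ on $I(x,c/n)$, and $|p|\le C(1+n|\omega-x|)^{-q}$. Summing over dyadic annuli bounds the tail integral by $CR^{\gamma-2q}\mu(I(x,1/n))$. Both claims follow by doubling.

(d) The upper bound follows from (b), and the lower bound from (c). ∎
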